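\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{theoremA}{Theorem A}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\begin{document}
\title[Conformal Maslov form and constant sectional curvature]
{A short proof of the classification of Legendrian submanifolds with
conformal Maslov form and constant sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Xing proved that a Legendrian submanifold of $\mathbb S^{2n+1}$,
$n\ge2$, with conformal Maslov form and constant sectional curvature is
totally geodesic or locally a weighted Clifford immersion. We give a short
proof of this theorem. It rests on a linear algebraic equation for the
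covariant derivative of the cubic form, combined with the scalar Simons
identity. We also give a short proof of their theorem on closed Legendrian
submanifolds with conformal Maslov form and $0\le\sec_g\le1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Isometric immersions between space forms tend to become rigid once a
condition is placed on the mean curvature. A typical result is that of Ejiri
\cite{Eji82}: a minimal Lagrangian submanifold of constant sectional curvature
in a complex space form is totally geodesic or flat. For Legendrian
submanifolds of the unit sphere $\mathbb S^{2n+1}\subset\mathbb C^{n+1}$, the
flat models are the following.

\begin{example}\label{exa:1.1}
Given a unit vector $\alpha\in\mathbb R^{n+1}$ with positive entries, let
$V_\alpha\subset\mathbb R^{n+1}$ be the hyperplane $\sum_a\alpha_a^2x_a=0$.
The weighted Clifford immersion is
\[
\Psi_\alpha:V_\alpha\to\mathbb S^{2n+1},\qquad
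\Psi_\alpha(x)=(\alpha_1e^{\mathrm ix_1},\ldots,\alpha_{n+1}e^{\mathrm ix_{n+1}}).
\]
\end{example}

The minimal case was settled by Yamaguchi--Kon--Ikawa and Cheng--He--Hu.

\begin{theoremA}[\cite{CHH21,YKI76}]
For $n\ge2$, a minimal Legendrian submanifold of $\mathbb S^{2n+1}$ of constant
sectional curvature is totally geodesic or locally congruent to $\Psi_\alpha$
with equal weights.
\end{theoremA}

A Legendrian submanifold with mean curvature vector $H$ has \textit{conformal
Maslov form} when its tangent field $-\mathrm iH$ is conformal (cf.
\cite{CU93,Pit05}). Under this weaker hypothesis, Cheng--Li--Hu \cite{CLH26}
treated surfaces, and also higher dimensions when $-\mathrm iH$ is parallel.
Luo--Xing \cite{LX26} then obtained the full classification, and our main
purpose is to give a simpler proof of it.

\begin{theorem}[\cite{LX26}]\label{thm:1.1}
Suppose that a Legendrian submanifold $M^n$ $(n\ge2)$ of $\mathbb S^{2n+1}$ has
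conformal Maslov form and constant sectional curvature $c$. Then either $c=1$
and $M^n$ is an open part of a totally geodesic Legendrian sphere, or $c=0$ and
$M^n$ is locally congruent to some $\Psi_\alpha$.
\end{theorem}

The proof uses two identities. Let $K$ be the cubic form of $M^n$, let
$r=\operatorname{div}(-\mathrm iH)$, and regard $\nabla K$ as an operator
$\mathcal P$ on symmetric matrices. Then
\begin{equation}\label{eqn:1.1}
\Tr\big(\mathcal P(r\,\Id-\mathcal P)\big)=c\,Q(K),\qquad
\mathcal K\mathcal P=2(1-c)(r\,\Id-\mathcal P),
\end{equation}
where $Q$ is a positive definite quadratic form and
$\mathcal K=\sum_i[K_i,[K_i,\cdot\,]]\ge0$. The first is the classical Simons
identity, and the second comes from differentiating the Gauss equation once. If
$0<c<1$, the second identity expresses $\nabla K$ through $K$ and $r$. We follow
the resulting ordinary differential equation to a zero of $r$, where the first
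identity fails. For every other $c$, the two identities give
$\mathcal K\mathcal P=0$, which leads directly to the two alternatives.

\begin{remark}\label{rem:1.1}
The proof in \cite{LX26} has a separate computation for each sign of $c$. For
$c>0$ it computes the Laplacian of the derivative of the traceless part of $K$.
For $c=0$ it derives a normal form for $\nabla K$ from the twice differentiated
Gauss equation. For $c<0$ it takes the Laplacian of the full Gauss equation.
The flat immersions are then found by two inductions. None of these steps is
needed below.

We do borrow one idea from the case $c<0$ in \cite[Section 4.4]{LX26}: the
commutator of $K$ with $\nabla K$ is symmetric and traceless, and its norm can
be computed. Our formula \eqref{eqn:5.2} is equivalent to \cite[(4.79)]{LX26}.
What we add is the operator equation in \eqref{eqn:1.1} and its use for all
values of $c$.
\end{remark}

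Luo--Xing also extended a pinching theorem of Dillen--Vrancken \cite{DV90} for
minimal submanifolds. The closed flat models are as follows.

\begin{example}\label{exa:1.2}
Let $\gamma_1,\ldots,\gamma_{n+1}$ be positive integers with greatest common
divisor $1$, and put $\alpha_a=(\gamma_a/\sum_b\gamma_b)^{1/2}$. The weighted
Clifford torus is
\[
T_\gamma=\Big\{(\alpha_1y_1,\ldots,\alpha_{n+1}y_{n+1}):
|y_a|=1,\ \prod_ay_a^{\gamma_a}=1\Big\}\subset\mathbb S^{2n+1}.
\]
\end{example}

\begin{theorem}[\cite{LX26}]\label{thm:1.2}
Suppose that a closed Legendrian submanifold $M^n$ $(n\ge2)$ of
$\mathbb S^{2n+1}$ has conformal Maslov form and $0\le\sec_g\le1$. Then $M^n$ is
a totally geodesic Legendrian sphere, or it is flat and congruent to some
$T_\gamma$.
\end{theorem}

\begin{remark}\label{rem:1.2}
For Theorem \ref{thm:1.2} we keep the outline of \cite{LX26}. Pointwise
arguments replace the Lie derivative computation and the induction used there.
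\end{remark}

Section \ref{sect:2} recalls the structure equations and two standard facts on
cubic forms, and Section \ref{sect:3} checks the examples. In Section
\ref{sect:4} we prove \eqref{eqn:1.1} and exclude $0<c<1$. Its last subsection
serves only Theorem \ref{thm:1.2}. Both proofs are finished in Section
\ref{sect:5}. No result of \cite{LX26} is assumed.

\section{Preliminaries}\label{sect:2}

Submanifolds are smooth, connected and embedded, and $n\ge2$. Indices refer to
an orthonormal basis $\{e_i\}$, in which tangent vectors are columns and
endomorphisms are matrices. Tensors carry the componentwise inner product
$\langle\cdot,\cdot\rangle$. We write $X\wedge Y=XY^t-YX^t$,
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Delta=\operatorname{trace}\nabla^2$.

\subsection{Structure equations of Legendrian submanifolds}\label{sect:2.1}~

An immersion $F:M^n\to\mathbb S^{2n+1}$ with induced metric $g$ is Legendrian
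if $\mathrm iF$ is normal to it. We recall the standard local theory (see
\cite{Bla10}). The normal bundle is $\mathrm iF_*TM^n\oplus\mathbb R\,\mathrm iF$,
and the second fundamental form is $\mathrm iF_*K$ for a tangent valued tensor
$K$:
\begin{equation}\label{eqn:2.1}
(\operatorname{Hess}F)(X,Y)=\mathrm iF_*K(X,Y)-g(X,Y)F.
\end{equation}
The form $K(X,Y,Z):=g(K(X,Y),Z)$ is totally symmetric. By the Codazzi equation,
so is the $4$-tensor $P:=\nabla K$. Define symmetric matrices
$K_X:=K(X,\cdot)$ and $P_{UX}:=(\nabla_UK)_X$, and abbreviate $K_i=K_{e_i}$ and
$P_{ij}=P_{e_ie_j}$. With $\tau:=\sum_iK(e_i,e_i)=-n\mathrm iH$, the Gauss
equation and its double trace are
\begin{gather}
R(X,Y)=X\wedge Y+[K_X,K_Y],\label{eqn:2.2}\\
\operatorname{scal}=n(n-1)+\|\tau\|^2-\|K\|^2.\label{eqn:2.3}
\end{gather}
The endomorphism $\nabla\tau=\sum_iP_{ii}$ is symmetric. Hence the Maslov form
is conformal exactly when, for some function $r$,
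\begin{equation}\label{eqn:2.4}
\nabla\tau=\sum_iP_{ii}=rI.
\end{equation}
In that case, differentiating $\nabla_X\tau=rX$ gives
\begin{equation}\label{eqn:2.5}
\Delta\tau=\nabla r,\qquad R(X,Y)\tau=X(r)Y-Y(r)X.
\end{equation}

\subsection{Two facts on cubic forms}\label{sect:2.2}~

A cubic form is a totally symmetric $3$-tensor $C$. A matrix
$A\in\mathfrak{so}(n)$ acts on it by
\[
(A\cdot C)(X,Y,Z)=-C(AX,Y,Z)-C(X,AY,Z)-C(X,Y,AZ).
\]

\begin{lemma}\label{lem:2.1}
If $V\ne0$ and $(X\wedge V)\cdot C=0$ for all $X$, then $C=0$. In particular,
the quadratic form $Q(C):=\frac16\sum_{i,j}\|(e_i\wedge e_j)\cdot C\|^2$ is
positive definite.
\end{lemma}

\begin{proof}
The matrices $X\wedge V$ generate $\mathfrak{so}(n)$, since
$[X\wedge V,Y\wedge V]=-\|V\|^2X\wedge Y$ for $X,Y\perp V$. So the odd function
$C(v,v,v)$ is constant on the unit sphere, and it vanishes.
\end{proof}

The next lemma is the formula of Simons \cite{Sim68} (cf. \cite{CO74}), with
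its curvature term left unexpanded.

\begin{lemma}\label{lem:2.2}
Let $C$ be a field of cubic forms such that $\nabla C$ is totally symmetric and
$\sum_i\nabla_iC_{ikl}=f\delta_{kl}$ for a function $f$. Then
\begin{equation}\label{eqn:2.6}
\tfrac12\Delta\|C\|^2=\|\nabla C\|^2+\sum_{j,k}e_j(f)C_{jkk}
+\tfrac16\sum_{i,j}\langle R(e_i,e_j)\cdot C,(e_i\wedge e_j)\cdot C\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The symmetry of $\nabla C$ and the Ricci identity give
\[
(\Delta C)_{jkl}=\sum_i\nabla_i\nabla_jC_{ikl}
=e_j(f)\delta_{kl}+\sum_i(R(e_i,e_j)\cdot C)_{ikl}.
\]
Insert this into $\frac12\Delta\|C\|^2=\|\nabla C\|^2+\langle\Delta C,C\rangle$.
The curvature term takes the stated form because every cubic form $D$ satisfies
\[
\langle D,(e_i\wedge e_j)\cdot C\rangle
=3\sum_{k,l}(D_{ikl}C_{jkl}-D_{jkl}C_{ikl}).\qedhere
\]
\end{proof}

\section{Weighted Clifford immersions and tori}\label{sect:3}

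We verify that the examples satisfy the hypotheses of Theorem \ref{thm:1.1},
and we identify those with compact image.

\begin{proposition}\label{pro:3.1}
Each $\Psi_\alpha$ is a flat Legendrian immersion with $\nabla K=0$. If its
image is compact, then the image is one of the tori $T_\gamma$.
\end{proposition}

\begin{proof}
For $X\in V_\alpha$, the real inner product of $d\Psi_\alpha(X)$ and
$\mathrm i\Psi_\alpha$ is $\sum_a\alpha_a^2X_a=0$, so $\Psi_\alpha$ is
Legendrian. A translation of $V_\alpha$ changes $\Psi_\alpha$ by a diagonal
unitary matrix. Thus $g$ and $K$ have constant coefficients in linear
coordinates, which proves the first claim.

If the image is compact, then $\Gamma=\{(e^{\mathrm ix_a})_a:x\in V_\alpha\}$ is
a closed subgroup of $(\mathbb S^1)^{n+1}$. It has measure zero, so it is
proper and lies in the kernel of a nontrivial character. Hence $V_\alpha$ has a
nonzero integer normal vector $\gamma$. This vector is proportional to
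$(\alpha_a^2)_a$, and we take it positive and primitive. By B\'ezout's
identity, any $x$ with $\sum_a\gamma_ax_a\in2\pi\mathbb Z$ is congruent modulo
$2\pi\mathbb Z^{n+1}$ to a point of $V_\alpha$. So
$\Gamma=\{y:\prod_ay_a^{\gamma_a}=1\}$, and the image is $T_\gamma$.
\end{proof}

\section{Consequences of the conformal Maslov condition}\label{sect:4}

In this section $M^n$ is a Legendrian submanifold of $\mathbb S^{2n+1}$
satisfying \eqref{eqn:2.4}.

\subsection{Two identities in constant sectional curvature}\label{sect:4.1}~

Assume that $R(X,Y)=c\,X\wedge Y$ for a constant $c$. Then \eqref{eqn:2.2}
becomes
\begin{equation}\label{eqn:4.1}
[K_X,K_Y]=(c-1)\,X\wedge Y.
\end{equation}

\begin{lemma}\label{lem:4.1}
We have $\operatorname{Hess}r=-crg$ and
\begin{equation}\label{eqn:4.2}
nr^2-\|P\|^2=c\,Q(K).
\end{equation}
\end{lemma}

\begin{proof}
Comparing \eqref{eqn:2.5} with $R(X,Y)\tau=c(X\wedge Y)\tau$ gives
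$\nabla r=-c\tau$, hence the first claim. By \eqref{eqn:2.5}, and by
\eqref{eqn:2.6} with $f=r$,
\[
\tfrac12\Delta\|\tau\|^2=nr^2+\tau(r),\qquad
\tfrac12\Delta\|K\|^2=\|P\|^2+\tau(r)+c\,Q(K).
\]
The left sides agree by \eqref{eqn:2.3}.
\end{proof}

On the space $\mathcal S$ of symmetric $n\times n$ matrices, define
\[
\mathcal P(B):=\sum_{i,j}B_{ij}P_{ij},\qquad
\mathcal K(B):=\sum_i[K_i,[K_i,B]].
\]
Both operators are self-adjoint, and
$\langle\mathcal KB,B\rangle=\sum_i\|[K_i,B]\|^2\ge0$. Writing $\Tr$ for the
trace over $\mathcal S$, we get from the symmetry of $P$ and \eqref{eqn:2.4} that
\begin{equation}\label{eqn:4.3}
\Tr\mathcal P=\sum_{i,j}P_{ijij}=nr,\qquad \Tr\mathcal P^2=\|P\|^2.
\end{equation}
So \eqref{eqn:4.2} is the first identity in \eqref{eqn:1.1}. We now prove the
second.

\begin{proposition}\label{pro:4.1}
At every point of $M^n$,
\begin{equation}\label{eqn:4.4}
\mathcal K\mathcal P=2(1-c)(r\,\Id-\mathcal P).
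\end{equation}
\end{proposition}

\begin{proof}
Differentiating \eqref{eqn:4.1} along $U$ gives $[K_Y,P_{UX}]=[K_X,P_{UY}]$.
Taking $U=Y=e_i$ and summing, we find
$\sum_i[K_i,P_{Xe_i}]=[K_X,rI]=0$. These two facts and the Jacobi identity yield
\[
\mathcal K(P_{XX})=\sum_i[K_i,[K_X,P_{Xe_i}]]
=\sum_i[[K_i,K_X],P_{Xe_i}]
=(c-1)\sum_i[e_i\wedge X,P_{Xe_i}].
\]
Since $P_{Xe_i}X=P_{XX}e_i$ and $\sum_iP_{Xe_i}e_i=rX$, we have
\[
\sum_i(e_iX^t-Xe_i^t)P_{Xe_i}=P_{XX}-rXX^t.
\]
Moreover, $[A,B]=AB+(AB)^t$ when $A$ is skew and $B$ is symmetric. Therefore
$\mathcal K(P_{XX})=2(c-1)(P_{XX}-rXX^t)$. This is \eqref{eqn:4.4} applied to
$XX^t$, and such matrices span $\mathcal S$.
\end{proof}

\subsection{Nonexistence for constant sectional curvature $0<c<1$}\label{sect:4.2}~

In this range \eqref{eqn:4.4} can be solved for $\mathcal P$.

\begin{proposition}\label{pro:4.2}
$M^n$ cannot have constant sectional curvature $c\in(0,1)$.
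\end{proposition}

\begin{proof}
Suppose that it does. The operator $\mathcal K\ge0$ is defined for an arbitrary
tuple $K=(K_1,\ldots,K_n)\in\mathcal S^n$. Hence
\[
G(K):=\Big(\Id+\tfrac1{2(1-c)}\mathcal K\Big)^{-1}
\]
is real analytic on all of $\mathcal S^n$ and has operator norm at most $1$. By
\eqref{eqn:4.4}, $\mathcal P=rG(K)$ on $M^n$.

Take a short geodesic with arc length $s$, and a parallel orthonormal frame
along it whose first vector is the velocity. By Lemma \ref{lem:4.1},
$r(s)=a\cos(\sqrt c\,s+b)$ for constants $a,b$. We use this formula to define
$r$ on all of $\mathbb R$. Since $K_j'=P_{1j}$, the matrices $K_j(s)$ solve
\begin{equation}\label{eqn:4.5}
K_j'=\tfrac12\,r(s)\,G(K)(e_1e_j^t+e_je_1^t),\qquad 1\le j\le n.
\end{equation}
The right side is bounded and real analytic on $\mathbb R\times\mathcal S^n$.
So $K(s)$ extends to a real analytic solution on $\mathbb R$. Along the
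geodesic, the entries $(K_j)_{kl}$ are totally symmetric, and
\eqref{eqn:4.1}--\eqref{eqn:4.3} give
\[
[K_1,K_2]=(c-1)\,e_1\wedge e_2,\qquad
c\,Q(K)=r^2\big(n-\Tr (G(K)^2)\big).
\]
By the identity theorem, the symmetry and both equations hold for all
$s\in\mathbb R$. At a zero of $r$, the second equation and Lemma \ref{lem:2.1}
give $K=0$. This contradicts the first equation.
\end{proof}

\begin{remark}\label{rem:4.1}
Only the solution of \eqref{eqn:4.5} has been extended. The submanifold is not
assumed to be complete or analytic.
\end{remark}

\subsection{Closed submanifolds with pinched curvature}\label{sect:4.3}~

We now drop the assumption of constant curvature. This subsection is not used
for Theorem \ref{thm:1.1}.

\begin{proposition}\label{pro:4.3}
If $M^n$ is closed and $0\le\sec_g\le1$, then $\nabla K=0$.
\end{proposition}

\begin{proof}
Let
$C_{ijk}=K_{ijk}-\frac1{n+2}(\tau_i\delta_{jk}+\tau_j\delta_{ik}+\tau_k\delta_{ij})$
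be the traceless part of $K$. By \eqref{eqn:2.4}, $\nabla C$ is totally
symmetric, so \eqref{eqn:2.6} holds with $f=0$. We find the sign of its
curvature term as in Bettiol--Mendes \cite[Proposition 3.1]{BM22}. On traceless
cubic forms, $\langle D,D'\rangle$ is a fixed positive multiple of
$\int_{\|v\|=1}D(v,v,v)D'(v,v,v)\,dv$. Also $(A\cdot C)(v,v,v)=-3g(Av,w)$,
where $w$ is the vector dual to $C(v,v,\cdot)$. Thus the curvature term is a
positive multiple of the integral of
\[
\sum_{i,j}g(R(e_i,e_j)v,w)\,g((e_i\wedge e_j)v,w)=2g(R(w,v)v,w)\ge0.
\]
Integrating \eqref{eqn:2.6} over $M^n$ now gives $\nabla C=0$.

If $C\equiv0$, then $\|K\|^2=\frac3{n+2}\|\tau\|^2$. As $\sec_g\le1$,
\eqref{eqn:2.3} gives $\|\tau\|^2\le\|K\|^2$, so $K=0$. Otherwise $C$ vanishes
nowhere. By \eqref{eqn:2.5} and the pair symmetry of $R$, we have
$R(\tau,X)=X\wedge\nabla r$. These matrices annihilate the parallel tensor $C$,
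so $\nabla r=0$ by Lemma \ref{lem:2.1}. The constant
$nr=\operatorname{div}\tau$ has integral zero. Hence $\tau$ is parallel, and so
is $K$.
\end{proof}

The next proof uses Ejiri's device \cite{Eji82} of maximizing the cubic form.
Applying it on a suitable subspace avoids an induction.

\begin{lemma}\label{lem:4.2}
If $\nabla K=0$ and $\sec_g\le1$, then $K\equiv0$ or $R\equiv0$.
\end{lemma}

\begin{proof}
Let $R\ne0$ at a point. It suffices to show that $K=0$ there. Each matrix
$A=R(X,Y)$ annihilates $K$, that is,
\begin{equation}\label{eqn:4.6}
AK(U,V)=K(AU,V)+K(U,AV).
\end{equation}
Let $N$ be the common kernel of these matrices, so that $N^\perp\ne0$. Let
$K'_X$ be the restriction of $K_X$ to $N^\perp$ followed by the orthogonal
projection onto $N^\perp$.

For $Z\in N$, \eqref{eqn:4.6} says that $K_Z$ commutes with every $A$. Thus
$K_Z$ preserves $N$ and $N^\perp$. Pair symmetry gives $R(Z,X)=0$, so
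$[K_Z,K_X]=-Z\wedge X$, and therefore $[K'_Z,K'_X]=0$ for every $X$. In
particular the $K'_Z$, $Z\in N$, have a joint eigenspace $0\ne W\subset N^\perp$,
and $W$ is invariant under every $K'_X$ and every $A$. Write the eigenvalue of
$K'_Z$ on $W$ as $g(\zeta,Z)$ with $\zeta\in N$. Then
\begin{equation}\label{eqn:4.7}
K(X,U)\in g(X,U)\zeta+W\quad\text{for all $U\in W$ and all $X$}.
\end{equation}

Let $K(u,u,u)$ attain its maximum $\lambda$ over unit vectors $u\in W$ at $e$.
Then $K(e,e)=\lambda e+\zeta$. Since $e\notin N$, we can choose $A$ so that
$v=Ae$ is a unit vector. It lies in $W$ and is orthogonal to $e$. By
\eqref{eqn:4.6}, $K(e,v)=\frac\lambda2v$, so \eqref{eqn:2.2} and
\eqref{eqn:4.7} give
\[
\sec_g(e,v)=1+g(K(e,e),K(v,v))-\|K(e,v)\|^2=1+\tfrac14\lambda^2+\|\zeta\|^2.
\]
Hence $\lambda=0$ and $\zeta=0$, and polarization gives $K(W,W)=0$. For any
$X$, the vector $K(X,e)$ lies in $W$ by \eqref{eqn:4.7} and is orthogonal to
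$W$ by symmetry. Thus $K_e=0$ and $R(X,e)=X\wedge e$. These matrices annihilate
$K$, so $K=0$ by Lemma \ref{lem:2.1}.
\end{proof}

\section{Proofs of the main theorems}\label{sect:5}

We first integrate the flat immersions with parallel cubic form. We use the
unitary moving frame familiar from the theory of flat Lagrangian immersions
(cf. \cite[Section 2]{TW08}).

\begin{theorem}\label{thm:5.1}
Let $\Omega\subset\mathbb R^n$ be a convex open set containing $0$, and let
$F:\Omega\to\mathbb S^{2n+1}$ be an isometric Legendrian immersion with
$\nabla K=0$. Then, up to a unitary transformation, $F=\Psi_\alpha\circ\theta$
for some $\alpha$ and some linear isomorphism $\theta:\mathbb R^n\to V_\alpha$.
\end{theorem}

\begin{proof}
The matrix $E=(F,-\mathrm i\partial_1F,\ldots,-\mathrm i\partial_nF)$ is
unitary, and \eqref{eqn:2.1} reads
\begin{equation}\label{eqn:5.1}
\partial_jE=\mathrm iEL_j,\qquad
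L_j=\begin{pmatrix}0&e_j^t\\ e_j&K_j\end{pmatrix}.
\end{equation}
The $L_j$ are constant, real and symmetric. They commute because
$\partial_k\partial_jE=-EL_kL_j$. Choose a common orthonormal eigenbasis
$v_1,\ldots,v_{n+1}$ of $\mathbb R^{n+1}$, and define linear forms $\theta_a$ by
$\sum_ju_jL_jv_a=\theta_a(u)v_a$. Choose the signs of the $v_a$ so that
$\varepsilon:=(1,0,\ldots,0)^t=\sum_a\alpha_av_a$ with all $\alpha_a\ge0$.
Solving \eqref{eqn:5.1} gives
\[
F(u)=E(u)\varepsilon=\sum_a\alpha_ae^{\mathrm i\theta_a(u)}E(0)v_a,
\]
where $\{E(0)v_a\}$ is a unitary basis and $\sum_a\alpha_a^2=1$. No $\alpha_a$
vanishes, for otherwise all columns of $E$ would lie in a complex hyperplane.
Finally, $\sum_a\alpha_a^2\theta_a(u)=\sum_ju_j\varepsilon^tL_j\varepsilon=0$.
So $\theta=(\theta_a)_a$ maps into $V_\alpha$, and it is injective since $F$ is
an immersion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1.1}}\label{sect:5.1}~

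By Proposition \ref{pro:4.2}, $c(1-c)\le0$. Multiplying \eqref{eqn:4.4} by
$\mathcal P$ and using \eqref{eqn:4.2} and \eqref{eqn:4.3}, we get
\begin{equation}\label{eqn:5.2}
\Tr(\mathcal P\mathcal K\mathcal P)=2c(1-c)\,Q(K)\le0.
\end{equation}
Since $\langle\mathcal P\mathcal K\mathcal PB,B\rangle
=\sum_i\|[K_i,\mathcal PB]\|^2$, it follows that
\begin{equation}\label{eqn:5.3}
[K_Y,P_{UX}]=0\quad\text{for all }U,X,Y.
\end{equation}

Let $c\ne1$. By \eqref{eqn:5.3} we have $\mathcal K\mathcal P=0$, so
$\mathcal P=r\,\Id$ by \eqref{eqn:4.4}. Taking traces gives
$nr=\frac12n(n+1)r$. Hence $r=0$ and $P=0$. As $K\ne0$ by \eqref{eqn:4.1},
equation \eqref{eqn:4.2} forces $c=0$. Theorem \ref{thm:5.1} now applies in
local Euclidean coordinates.

Let $c=1$, and choose a point $p$ where $X\mapsto K_X$ has maximal rank. By
\eqref{eqn:4.1}, the $K_X$ are diagonal in a common orthonormal basis at $p$.
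Total symmetry then gives $K_i=\lambda_ie_ie_i^t$. We claim that
$P(U,X,e_i,e_j)=0$ for $i\ne j$. If $\lambda_i\ne0$ or $\lambda_j\ne0$, this
follows from \eqref{eqn:5.3}. Otherwise $e_i$ and $e_j$ lie in the kernel of
$X\mapsto K_X$, which is a smooth distribution near $p$ by maximality of the
rank. Extend them to sections of this distribution. Differentiating
$K(X,e_i,e_j)=0$ along $U$ then proves the claim.

So the only possibly nonzero components of $P$ at $p$ are the $P_{iiii}$, and
these equal $r$ by \eqref{eqn:2.4}. Thus $\|P\|^2=nr^2$, and \eqref{eqn:4.2}
gives $K=0$ at $p$. By the choice of $p$, $K\equiv0$. Hence $M^n$ is totally
geodesic, and it is open in the unit sphere of the Lagrangian subspace
$\mathbb Rp\oplus T_pM^n$.\qed

\subsection{Proof of Theorem \ref{thm:1.2}}\label{sect:5.2}~

By Proposition \ref{pro:4.3} and Lemma \ref{lem:4.2}, $\nabla K=0$ and $M^n$ is
totally geodesic or flat. In the first case $M^n$ is open and closed in a
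totally geodesic Legendrian sphere, so it is that sphere. In the second case
its universal cover is Euclidean space. Theorem \ref{thm:5.1} with
$\Omega=\mathbb R^n$ shows that $M^n$ is congruent to
$\Psi_\alpha(V_\alpha)$. This set is therefore compact, and by Proposition
\ref{pro:3.1} it is a torus $T_\gamma$.\qed

\end{document}
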